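# Existence of weak solutions for a compressible multicomponent fluid with adiabatic exponents above 9/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-velocity Baer–Nunziato system for $N$ viscous compressible fluids in a bounded 3D domain, each fluid having its own adiabatic exponent. We prove the existence of global weak solutions for arbitrary finite energy data in two cases. In the first case all exponents exceed $9/8$, and the densities need not be comparable. In the second case one exponent exceeds $9/8$, the others exceed $1$, and the first fluid initially carries a fixed share of the mass at every point. The existence theory for this system previously required exponents at least $9/5$, which excludes every ideal gas. The value $9/8$ is the best known for a single fluid. The restriction $9/5$ comes from the need for a square integrable density in order to transport the composition of the mixture. Our proof lets the composition oscillate, and shows that the density within each fluid does not.

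## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain of class $C^3$, let $0<T<\infty$, and put $Q=(0,T)\times\Omega$. The domain is filled with $N$ compressible fluids which move with a common velocity $u$. The $i$-th fluid occupies the fraction $\alpha_i\ge0$ of the volume. It has density $\varrho_i\ge 0$ and pressure $p_i(\varrho_i)=a_i\varrho_i^{\gamma_i}$. The density $\rho$ and the pressure $P$ of the mixture are given by

$$\sum_i\alpha_i=1,\qquad \rho=\sum_i\alpha_i\varrho_i,\qquad P=\sum_i\alpha_ip_i(\varrho_i).\tag{1.1}$$

The motion is governed by the viscous one-velocity Baer–Nunziato system

$$\begin{aligned}
\partial_t(\alpha_i\varrho_i)+\operatorname{div}(\alpha_i\varrho_iu)&=0&&\text{in }Q,\\
\partial_t\alpha_i+u\cdot\nabla\alpha_i&=\nu^{-1}\alpha_i\,(p_i(\varrho_i)-P)&&\text{in }Q,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P&=\operatorname{div}\mathbb S&&\text{in }Q,\\
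u&=0&&\text{on }(0,T)\times\partial\Omega .
\end{aligned}\tag{1.2}$$

Here $\mathbb S=\mu(\nabla u+\nabla^\top u)+\lambda\operatorname{div}u\,\mathbb I$ and $\nu=2\mu+\lambda$. For two fluids, the right hand side of the equation for $\alpha_1$ is $\nu^{-1}\alpha_1\alpha_2(p_1-p_2)$. This is the relaxation law obtained by averaging immiscible fluids [Hi, BH, BZ].

The rate at which the $i$-th fluid expands is

$$D_i=\operatorname{div}u+\nu^{-1}(p_i(\varrho_i)-P).\tag{1.3}$$

With this notation the second equation of (1.2) reads $\partial_t\alpha_i+\operatorname{div}(\alpha_iu)=\alpha_iD_i$.

### 1.1. Hypotheses

**H1.** The coefficients satisfy $\mu>0$, $2\mu+3\lambda\ge0$, $a_i>0$ and $\gamma_i>1$.

**H2.** The data $\alpha_{i,0}\ge0$, $\varrho_{i,0}\ge0$ and $u_0$ are measurable, and $\sum_i\alpha_{i,0}=1$. With $\rho_0=\sum_i\alpha_{i,0}\varrho_{i,0}$ and $H_i=p_i/(\gamma_i-1)$,

$$E_0=\int_\Omega\Big(\tfrac12\rho_0|u_0|^2+\sum_i\alpha_{i,0}H_i(\varrho_{i,0})\Big)<\infty .$$

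Vacuum is allowed, and any of the fluids may be absent from a part of the domain.

### 1.2. Definition of weak solution and main result

Let $\mathcal B$ be the set of functions $b\in C^1([0,\infty))$ which are affine for large arguments. For $b\in\mathcal B$ put $b^\sharp(z)=zb'(z)-b(z)$. This function is continuous, and constant for large $z$.

**Definition 1.1.** Measurable functions $(\alpha_i,\varrho_i,u)$ form a *bounded energy weak solution* of (1.2) if $\alpha_i,\varrho_i\ge0$, (1.1) holds,

$$u\in L^2(0,T;W^{1,2}_0(\Omega)),\qquad \rho|u|^2,\ P\in L^\infty(0,T;L^1(\Omega)),\qquad \sqrt{\alpha_i}\,D_i\in L^2(Q),$$

and the following hold.

(i) For every $i$, every $b\in\mathcal B$ and every $\psi\in C_c^\infty([0,T)\times\mathbb R^3)$,

$$\int_Q\alpha_i\Big(b(\varrho_i)(\partial_t\psi+u\cdot\nabla\psi)-b^\sharp(\varrho_i)D_i\psi\Big)=-\int_\Omega\alpha_{i,0}\,b(\varrho_{i,0})\psi(0).\tag{1.4}$$

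(ii) For every $\varphi\in C_c^\infty([0,T)\times\Omega;\mathbb R^3)$,

$$\int_Q\Big(\rho u\cdot\partial_t\varphi+(\rho u\otimes u+P\,\mathbb I-\mathbb S):\nabla\varphi\Big)=-\int_\Omega\rho_0u_0\cdot\varphi(0).\tag{1.5}$$

(iii) For almost every $t\in(0,T)$,

$$\int_\Omega\Big(\tfrac12\rho|u|^2+\sum_i\alpha_iH_i(\varrho_i)\Big)(t)+\int_0^t\!\!\int_\Omega\Big(\mathbb S:\nabla u+\frac1\nu\sum_i\alpha_i(p_i(\varrho_i)-P)^2\Big)\le E_0.\tag{1.6}$$

The choices $b(z)=z$ and $b(z)=1$ in (1.4) give the first two equations of (1.2). The other choices are their renormalizations. Since $u$ vanishes on $\partial\Omega$, the dissipation in (1.6) equals

$$\int_0^t\!\!\int_\Omega\Big(\mu|\operatorname{curl}u|^2+\nu\sum_i\alpha_iD_i^2\Big).\tag{1.7}$$

**Theorem 1.2.** *Assume* **H1**, **H2** *and one of the following.*

*Case I:* $\ \min_i\gamma_i>9/8$.

*Case II:* $\ \gamma_1>9/8$, *and* $\rho_0\le C_*\alpha_{1,0}\varrho_{1,0}$ *a.e. for some constant* $C_*$.

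*Then* (1.2) *has a bounded energy weak solution on* $(0,T)$.

**Remark 1.3.** Case I covers arbitrary mixtures of monatomic gases ($\gamma=5/3$), air ($7/5$), steam and carbon dioxide (about $1.3$). In this range the set of solutions is also weakly sequentially stable, even when the initial volume fractions converge only weakly. See Theorem 3.2.

**Remark 1.4.** Two things are not proved here. First, we do not treat the model of [NP, KMN], in which the pressure is a prescribed function of the partial densities. That model is not closed under oscillations of the composition, and our argument uses the relaxation law in (1.2), with its coefficient $1/\nu$. Second, the wall is rigid. Our estimate of the momentum is an interior one, and it does not prevent kinetic energy from concentrating on an elastic shell such as that of [KMN].

### 1.3. Ideas, strategy and some further comments

- **The obstacle.** Existence proofs for two fluids show that the ratio of the partial densities converges strongly. This uses the DiPerna–Lions theory for a pair of densities, and so requires $\rho\in L^2(Q)$. It is the origin of the exponent $9/5$ in [VWY, NP, W, BZ] and of the exponent $2$ in [KMN]. Below the DiPerna–Lions range, continuity equations with Sobolev velocities can lose uniqueness [MS].

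- **The way around it.** We prove no compactness of the composition. The volume fractions converge only weakly, and so record whatever mixing takes place. To each fluid we attach a measure which describes the oscillations of its own density. The effective viscous flux closes the evolution equation of this measure. The pressure relaxation bounds its variance, although $\rho$ need not be square integrable. This is enough to show that the measure is a point mass.

- **The momentum.** For exponents below $3/2$ the kinetic energy could concentrate. We exclude this in the interior by a bound on $\rho u$ in $L^2_tH^{-\sigma}_x$ with $\sigma<1$. For one fluid in $\mathbb R^3$ such a bound is due to Liu and Zhang [LZ]. The exponent $9/8$ is theirs, and so is the idea of using a projected determinant estimate. We need a local version for a pressure which is not a function of $\rho$, and give a self-contained proof.

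- **The construction.** We start from immiscible fluids with an artificial pressure. One compactness theorem is then applied twice, first to mix the fluids and then to remove the artificial pressure.

### 1.4. Bibliographical remarks

- *(i) One fluid.* Lions [L] constructed weak solutions for $\gamma\ge9/5$. Feireisl, Novotný and Petzeltová [F, FNP] reached $\gamma>3/2$ by controlling the amplitude of density oscillations. Section 4.4 adapts that idea. Recently Hong, Peng and Zhu [HPZ] obtained $\gamma>4/3$ on the torus, and Liu and Zhang [LZ] obtained $\gamma>9/8$ in the whole space. Our use of the momentum bound in the effective viscous flux identity follows [LZ].

- *(ii) Pressures depending on two densities.* Vasseur, Wen and Yu [VWY] introduced the compactness argument for the ratio of densities. Novotný and Pokorný [NP] treated general pressure laws, and Wen [W] removed the comparability of the densities. All three need an exponent at least $9/5$. Smaller exponents were reached when the pressure depends on one conserved quantity [MM+], or when inertia is neglected [BMZ]. Kalousek, Mitra and Nečasová [KMN] coupled two fluids to a nonlinear Koiter shell, with $\max\{\gamma,\beta\}>2$, or $\ge2$ for a damped shell. Their paper is the starting point of the present one.

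- *(iii) The Baer–Nunziato system.* The model goes back to [BN]. Its derivation from density oscillations is due to Hillairet [Hi] and Bresch and Hillairet [BH]. Chaudhuri, Pokorný and Zatorska [CPZ] constructed measure-valued solutions for exponents greater than $1$. The closest work is that of Burtea and Zatorska [BZ]. They obtain weak solutions for two fluids with exponents at least $9/5$, as limits of immiscible flows. From them we take this construction, the idea of identifying the density fluid by fluid, and the splitting (1.7). They start from the solutions of [W], whose densities are square integrable and whose phases stay exactly separated. Theorem 3.2 needs neither property.

## 2. Some key lemmas

Functions on $Q$ are extended by zero to $(0,T)\times\mathbb R^3$. A transport equation with a given initial value is understood in the weak sense, with test functions in $C_c^\infty([0,T)\times\mathbb R^3)$.

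### 2.1. Renormalization

**Lemma 2.1.** *Let $u\in L^2(0,T;W^{1,2}_0(\Omega))$, $y\in L^2(Q;\mathbb R^M)$ and $g\in L^1(Q;\mathbb R^M)$. Suppose that $\partial_ty_j+\operatorname{div}(y_ju)=g_j$ for each $j$, with initial value $y_0\in L^1(\Omega)$. Then*

$$\partial_t\Phi(y)+\operatorname{div}(\Phi(y)u)=\nabla\Phi(y)\cdot g+\big(\Phi(y)-\nabla\Phi(y)\cdot y\big)\operatorname{div}u,$$

*with initial value $\Phi(y_0)$, in each of the following cases.*

*(a) $\Phi\in C^1(\mathbb R^M)$, $\Phi(0)=0$, and $\nabla\Phi$ is bounded.*

*(b) $\Phi$ is positively homogeneous of degree one and $C^1$ away from the origin, and $g=0$ a.e. on $\{y=0\}$. In this case the last term vanishes.*

*Proof.* Part (a) is the theorem of DiPerna and Lions [DL]: mollify in $x$, apply the chain rule, and use the Friedrichs commutator lemma. For (b), apply (a) to $\Phi(y)\chi(|y|/\varepsilon)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The gradients are uniformly bounded, and the coefficient of $\operatorname{div}u$ is $O(\varepsilon)$. Let $\varepsilon\to0$. ∎

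### 2.2. Estimate of the momentum

In the next two lemmas, $\rho\ge0$, $P\ge0$ and $u\in L^2(0,T;W_0^{1,2}(\Omega))$ solve the momentum equation of (1.2) in $\mathcal D'(Q)$, and

$$\operatorname*{ess\,sup}_t\int_\Omega(\rho+\rho|u|^2+P)+\int_Q|\nabla u|^2\le K.\tag{2.1}$$

No constitutive relation for $P$ is assumed. We write $m=\rho u$. We fix $\phi\in C_c^\infty(Q)$ with $0\le\phi\le1$, and put

$$k=m\,\partial_t\phi+(\rho u\otimes u+P\,\mathbb I-\mathbb S)\nabla\phi .$$

Then $\|k\|_{L^1}\le C(K,\phi)$, and

$$\partial_t(\phi m)+\operatorname{div}\big(\phi(\rho u\otimes u+P\,\mathbb I)\big)=\operatorname{div}(\phi\,\mathbb S)+k .\tag{2.2}$$

**Lemma 2.2.** *Suppose in addition that $\partial_t\rho+\operatorname{div}m=0$ in $\mathcal D'(Q)$, and that $\rho^\gamma\le K(1+P)$ for some $\gamma>1$. Then*

$$\|\phi m\|_{L^2(0,T;H^{-\sigma}(\mathbb R^3))}\le C(K,\gamma,\sigma,\phi)\qquad\text{for every }\sigma>\frac{11}{8\gamma+2}.$$

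The proof is in Section 6.1. One can take $\sigma<1$ precisely when $\gamma>9/8$.

### 2.3. A test function for the momentum equation

We denote by $(\cdot\,|\,\cdot)$ the time-integrated Sobolev duality. Suppose that $\phi m\in L^2_tH^{-1}_x$ and $V\in L^2_tH^1_{\rm loc}$. Then

$$(\phi m\,|\,V)=\int_Q\phi m\cdot V\qquad\text{whenever }\phi|m||V|\in L^1(Q).\tag{2.3}$$

For bounded $V$ this follows by mollification. The general case follows by truncating $V$.

Fix $\sigma\in(\frac12,1)$, and put $s=6/(5-2\sigma)$ and $\ell=3/(1-\sigma)$. Then $1/s=1/2+1/\ell$, $\ell>6$, and $W^{1,s}(\Omega)\subset H^\sigma(\Omega)$. Let $\mathcal R_{jl}=\partial_j\partial_l\Delta^{-1}$.

**Lemma 2.3.** *Suppose that $\phi m\in L^2_tH^{-\sigma}_x$. Let $f\in L^\infty(Q)$ and $g\in L^2(Q)$ satisfy $\partial_tf+\operatorname{div}(fu)=g$ in $\mathcal D'((0,T)\times\mathbb R^3)$. Put*

$$w=\nabla\Delta^{-1}f,\qquad V_j=\sum_l\big(u_l\mathcal R_{jl}f-\mathcal R_{jl}(u_lf)\big)+\partial_j\Delta^{-1}g .$$

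*Then*

$$\|V\|_{L^2(0,T;H^\sigma(\Omega))}+\|w\|_{L^\infty(0,T;W^{1,\ell}(\Omega))}\le C(K,\sigma)\big(\|f\|_{L^\infty_tL^\ell_x}+\|g\|_{L^2_tL^s_x}\big),\tag{2.4}$$

*and*

$$\int_Q\phi\,(P-\nu\operatorname{div}u)f=-(\phi m\,|\,V)-\int_Qk\cdot w+2\mu\int_Q\big(fu-(\nabla w)u\big)\cdot\nabla\phi .\tag{2.5}$$

The proof is in Section 6.2.

## 3. Artificial pressure and the approximate problem

Put $\Gamma=\max\{3,\gamma_1,\dots,\gamma_N\}$. For $\delta\ge0$ let

$$p_i^\delta(z)=p_i(z)+\delta z^\Gamma,\qquad H_i^\delta(z)=H_i(z)+\frac{\delta}{\Gamma-1}z^\Gamma .$$

A *$\delta$-solution* is defined as in Definition 1.1, with $p_i$ and $H_i$ replaced everywhere by $p_i^\delta$ and $H_i^\delta$.

### 3.1. Immiscible fluids

**Proposition 3.1.** *Let $\delta>0$. Suppose that $\alpha_{i,0}\in\{0,1\}$, that the $\varrho_{i,0}$ are bounded and positive, and that $u_0$ is bounded. Then there is a $\delta$-solution with these data.*

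*Proof.* We encode the index of the fluid in the ratio of two densities $X$ and $Z$. Choose a smooth nonnegative partition of unity $\{\psi_j\}_{j=1}^N$ on $[\frac12,N+1]$ with $\psi_j(j)=1$. On the sector $\frac12X\le Z\le(N+1)X$ put

$$\Pi(X,Z)=\sum_j\psi_j(Z/X)\,p_j^\delta(X+Z).$$

On $\{\alpha_{j,0}=1\}$ put $X_0=\varrho_{j,0}/(1+j)$ and $Z_0=jX_0$.

The function $\Pi$ has the following properties:

- it increases along rays, and is $O(X)$ near the origin;
- it is comparable with $X^\Gamma+Z^\Gamma$ at infinity;
- $|\partial_Z\Pi|\le C(1+X^{\Gamma-1})$;
- away from the origin it is smooth, with derivatives of polynomial growth.

Hence it satisfies the hypotheses of [NP, Theorem 1], which are also listed in [KMN, §1.1], with both exponents equal to $\Gamma$.

That theorem provides $u\in L^2(0,T;W^{1,2}_0(\Omega))$ and $X,Z\in L^\infty(0,T;L^\Gamma(\Omega))$, with values in the sector, such that:

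- $X$ and $Z$ solve the continuity equation with initial values $X_0$ and $Z_0$;
- (1.5) holds with $\rho=X+Z$ and $P=\Pi(X,Z)$;
- the energy inequality holds, with dissipation $\int\mathbb S:\nabla u$ and potential energy $X\int_1^X\Pi(y,yZ/X)\,y^{-2}\,dy$.

By Lemma 2.1(b), $\rho\,h(Z/X)$ solves the continuity equation for every smooth $h$. Take $h\ge0$ vanishing exactly at the integers. The initial value is then zero, so $Z/X\in\{1,\dots,N\}$ a.e. on $\{\rho>0\}$. Therefore the functions $\varrho_j=\rho\,\psi_j(Z/X)$ solve the continuity equation, have sum $\rho$, and are positive on disjoint sets.

For $j\ge2$ put $\alpha_j=\mathbf 1_{\{\varrho_j>0\}}$, and put $\alpha_1=\mathbf 1_\Omega-\sum_{j\ge2}\alpha_j$. Apply Lemma 2.1(a) to $\varrho_j/(\varrho_j+\varepsilon)$ and let $\varepsilon\to0$. This gives

$$\partial_t\alpha_j+\operatorname{div}(\alpha_ju)=\alpha_j\operatorname{div}u,$$

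with initial value $\alpha_{j,0}$, for $j\ge2$. The case $j=1$ follows by subtraction.

On $\{\alpha_j=1\}$ we have $P=p_j^\delta(\varrho_j)$, so $\alpha_jD_j=\alpha_j\operatorname{div}u$. Moreover $\alpha_jb(\varrho_j)=b(\varrho_j)-b(0)+b(0)\alpha_j$. Hence (1.4) follows from Lemma 2.1(a).

Finally, on the ray $Z=jX$ the potential energy above equals $H_j^\delta(\varrho_j)-c_j\varrho_j$ for a constant $c_j$. Each $\int_\Omega\varrho_j$ is conserved, so (1.6) holds. ∎

### 3.2. Weak stability

**Theorem 3.2.** *Assume* **H1**. *Let $\delta_n\to\delta\ge0$, and let $(\alpha^n_i,\varrho^n_i,u^n)$ be $\delta_n$-solutions such that*

$$(\rho^n)^\gamma\le C(1+P^n)\quad\text{a.e. in }Q,\tag{3.1}$$

*with $\gamma>9/8$ and $C$ independent of $n$. Let $(\alpha_{i,0},\varrho_{i,0},u_0)$ be data whose energy $E_0$, computed with $H_i^\delta$, is finite. Suppose that $E_0^n\to E_0$ and that, weakly in $L^1(\Omega)$,*

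$$\alpha^n_{i,0}\,b(\varrho^n_{i,0})\rightharpoonup\alpha_{i,0}\,b(\varrho_{i,0})\quad(b\in\mathcal B),\qquad \rho^n_0u^n_0\rightharpoonup\rho_0u_0 .$$

*Then there is a $\delta$-solution $(\alpha_i,\varrho_i,u)$ with these data such that, along a subsequence,*

$$u^n\rightharpoonup u\ \text{ in }L^2(0,T;W_0^{1,2}(\Omega)),\qquad \alpha_i^n\,b(\varrho_i^n)\rightharpoonup\alpha_i\,b(\varrho_i)\ \text{ in }L^1(Q)\quad(b\in\mathcal B).$$

## 4. Limit passage: proof of Theorem 3.2

We pass to subsequences without relabeling. Let $T_1\in\mathcal B$ be concave, with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. Put $T_j(z)=jT_1(z/j)$.

### 4.1. Uniform bounds and weak convergences

By (1.6) and (1.7), the bound (2.1) holds uniformly in $n$, and

$$\operatorname*{ess\,sup}_t\int_\Omega\alpha_i^n(\varrho_i^n)^{\gamma_i}+\int_Q\alpha_i^n(D_i^n)^2\le C.\tag{4.1}$$

In particular,

$$\int_Q\alpha_i^n\varrho_i^n\,\mathbf 1_{\{\varrho_i^n>j\}}\le Cj^{1-\gamma_i}.\tag{4.2}$$

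We may assume that $u^n\rightharpoonup u$. We may also assume that the point masses of weight $\alpha_i^n(t,x)$ at $\varrho_i^n(t,x)$ converge weakly-$*$ to a measurable family of measures $\mathfrak m^i_{t,x}$ on $[0,\infty)$. Write $\langle b\rangle_i=\int b(z)\,d\mathfrak m^i_{t,x}(z)$. By (4.2),

$$\alpha_i^n\,b(\varrho_i^n)\rightharpoonup\langle b\rangle_i\quad\text{in }L^1(Q)$$

for every continuous $b$ of at most linear growth. Define

$$\alpha_i=\langle1\rangle_i,\qquad \varrho_i=\langle z\rangle_i/\alpha_i,\qquad \rho=\sum_i\alpha_i\varrho_i,$$

with $\varrho_i=0$ where $\alpha_i=0$. The goal is to show that $\mathfrak m^i$ is concentrated at $\varrho_i$.

Let $b\in\mathcal B$ be bounded. By (1.4) and (4.1), the time derivative of $\alpha_i^nb(\varrho_i^n)$ is bounded in $L^2_tH^{-1}_x$. By the Aubin–Lions–Simon lemma [Si],

$$\alpha_i^n\,b(\varrho_i^n)\to\langle b\rangle_i\quad\text{in }C([0,T];H^{-1}(\mathbb R^3)).\tag{4.3}$$

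Consequently

$$\alpha_i^n\,b(\varrho_i^n)\,u^n\rightharpoonup\langle b\rangle_i\,u\quad\text{in }L^1(Q).\tag{4.4}$$

By (4.2) and the bound on the kinetic energy,

$$\|\alpha_i^n(\varrho_i^n-T_j(\varrho_i^n))u^n\|_{L^1(Q)}\le Cj^{(1-\gamma_i)/2}.$$

So (4.4) extends to $b(z)=z$, and hence to all $b\in\mathcal B$. In particular $m^n\rightharpoonup m=\rho u$. The function $(\rho,m)\mapsto|m|^2/\rho$ is convex and lower semicontinuous, so $\rho|u|^2\in L^\infty_tL^1_x$.

### 4.2. The convective term and the weak limit of the pressure

Fix $\sigma$ with $\max\{\frac12,\frac{11}{8\gamma+2}\}<\sigma<1$. By Lemma 2.2, $\phi m^n$ is bounded in $L^2_tH^{-\sigma'}_x$ for some $\sigma'<\sigma$. By (2.2), its time derivative is bounded in $L^2_tH^{-3}_x$. Hence

$$\phi m^n\to\phi m\quad\text{in }L^2(0,T;H^{-\sigma}(\mathbb R^3)).\tag{4.5}$$

Together with (2.3), this gives $\rho^nu^n\otimes u^n\to\rho u\otimes u$ in $\mathcal D'(Q)$.

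Next apply Lemma 2.3 with

$$b=(1+T_j)^{1/\ell},\qquad f=\alpha_i^n\,b(\varrho_i^n),\qquad g=-\alpha_i^n\,b^\sharp(\varrho_i^n)D_i^n .$$

We have $|b^\sharp|\le 2b\le2(1+z)^{1/\ell}$. Thus $\sqrt{\alpha_i^n}\,b(\varrho_i^n)$ is bounded in $L^\infty_tL^\ell_x$. By (4.1), the right hand side of (2.4) is bounded uniformly in $n$ and $j$, and therefore so is (2.5).

The definition (1.3) can be written as

$$p_i^{\delta_n}(\varrho_i^n)=(P^n-\nu\operatorname{div}u^n)+\nu D_i^n.\tag{4.6}$$

Multiply this by $\phi f$, integrate, and let $j\to\infty$. We obtain

$$\int_Q\phi\,\alpha_i^n\,p_i^{\delta_n}(\varrho_i^n)\,(1+\varrho_i^n)^{1/\ell}\le C(\phi).$$

Since $p_i^{\delta_n}\to p_i^\delta$ locally uniformly, it follows that

$$\alpha_i^n\,c(\varrho_i^n)\,p_i^{\delta_n}(\varrho_i^n)\rightharpoonup\langle c\,p_i^\delta\rangle_i\quad\text{in }L^1_{\rm loc}(Q)\tag{4.7}$$

for every bounded continuous $c$. In particular $P^n\rightharpoonup\overline P:=\sum_i\langle p_i^\delta\rangle_i$.

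Thus $(\rho,u)$ satisfies (1.5) with $\overline P$ in place of $P$. Test functions which do not vanish at $t=0$ are allowed, because the convective term and the pressure are bounded in $L^\infty_tL^1_x$.

### 4.3. An effective viscous flux identity

Let $c\in\mathcal B$ be bounded. Put $f^n=\alpha_i^nc(\varrho_i^n)$ and $g^n=-\alpha_i^nc^\sharp(\varrho_i^n)D_i^n$. Then $f^n\rightharpoonup f=\langle c\rangle_i$, and we may assume that $g^n\rightharpoonup g$ in $L^2(Q)$. By (4.4), $\partial_tf+\operatorname{div}(fu)=g$.

We write (2.5) for each $n$, and also for the limit $(\rho,u,\overline P)$. The right hand sides converge, for the following reasons.

- By (4.3), $f^n$ and $\mathcal R_{jl}f^n$ converge strongly in $C([0,T];H^{-1})$. So their products with $u^n$ converge weakly to the products of the limits. This settles the last term of (2.5).
- The same fact and (2.4) give $V^n\rightharpoonup V$ in $L^2(0,T;H^\sigma(\Omega))$. With (4.5), this settles the first term.
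- The functions $w^n$ are bounded in $L^\infty(0,T;W^{1,\ell}(\Omega))$, and $\partial_tw^n$ is bounded in $L^2(Q)$. So $w^n\to w$ uniformly in $Q$. Also $k^n$ is bounded in $L^1$ and converges to $k$ in distributions. This settles the second term.

Therefore

$$(P^n-\nu\operatorname{div}u^n)\,\alpha_i^nc(\varrho_i^n)\to(\overline P-\nu\operatorname{div}u)\,\langle c\rangle_i\quad\text{in }\mathcal D'(Q).\tag{4.8}$$

By uniform approximation, (4.8) holds for every continuous $c$ which is constant for large $z$.

Define

$$\mathcal D_i(t,x,z)=\operatorname{div}u+\nu^{-1}\big(p_i^\delta(z)-\overline P\big).$$

Combining (4.6), (4.7) and (4.8) with the bound (4.1), we find, for such $c$,

$$\alpha_i^n\,c(\varrho_i^n)\,D_i^n\rightharpoonup\langle c\,\mathcal D_i\rangle_i\quad\text{in }L^2(Q).\tag{4.9}$$

We can now pass to the limit in (1.4). For every $b\in\mathcal B$,

$$\partial_t\langle b\rangle_i+\operatorname{div}(\langle b\rangle_iu)=-\langle b^\sharp\mathcal D_i\rangle_i,\qquad\text{with initial value }\alpha_{i,0}\,b(\varrho_{i,0}).\tag{4.10}$$

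Let $\Psi=\Psi(t)\ge0$ be bounded. Let $G(t,x,z)$ be a finite sum of products of functions in $C_c^\infty(Q)$ and $C_c([0,\infty))$. Multiply the inequality $2GD-G^2\le D^2$ by $\Psi\alpha_i^n$, with $z=\varrho_i^n$ and $D=D_i^n$, and use (4.9). Taking the supremum over $G$ gives

$$\int_Q\Psi\,\langle\mathcal D_i^2\rangle_i\le\liminf_n\int_Q\Psi\,\alpha_i^n(D_i^n)^2<\infty.\tag{4.11}$$

### 4.4. Controlling the amplitude of density oscillations

In this subsection and the next we fix $i$ and drop it from the notation. Since $|z^{\gamma_i}-y^{\gamma_i}|\ge|z-y|^{\gamma_i}$ for $y,z\ge0$, we have

$$|z-y|\le1+C\,|\mathcal D(z)-\mathcal D(y)| .$$

Square this and integrate with respect to $\mathfrak m\otimes\mathfrak m$. By (4.11),

$$\langle(z-\varrho)^2\rangle\le C\big(1+\langle\mathcal D^2\rangle\big)\in L^1(Q).\tag{4.12}$$

This bound replaces the square integrability of the density.

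We claim that, for every $b\in\mathcal B$,

$$\partial_t(\alpha b(\varrho))+\operatorname{div}(\alpha b(\varrho)u)=-b^\sharp(\varrho)\langle\mathcal D\rangle,\qquad\text{with initial value }\alpha_0\,b(\varrho_0).\tag{4.13}$$

For $b(z)=z$ this is (4.10). So we may assume that $b'=0$ on $[M,\infty)$ for some $M$.

Put $r_j=\langle T_j\rangle/\alpha$, with $r_j=0$ where $\alpha=0$. Then $r_j\uparrow\varrho$. By (4.10), the bounded functions $\alpha$ and $\langle T_j\rangle$ solve continuity equations with sources $\langle\mathcal D\rangle$ and $-\langle T_j^\sharp\mathcal D\rangle$. Both sources vanish where $\alpha=0$.

The function $\Phi(y_1,y_2)=y_1b(y_2/y_1)$ is homogeneous of degree one. It is $C^1$ on the closed quadrant minus the origin, and extends to the plane with these properties. Lemma 2.1(b) gives

$$\partial_t(\alpha b(r_j))+\operatorname{div}(\alpha b(r_j)u)=-b^\sharp(r_j)\langle\mathcal D\rangle-b'(r_j)\langle T_j^\sharp\mathcal D\rangle,\tag{4.14}$$

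with initial value $\alpha_0\,b(T_j(\varrho_0))$.

The last term is supported in $\{r_j\le M\}$. On this set, for $j\ge2M$,

$$|T_j^\sharp(z)|\le2j\,\mathbf 1_{\{z>j\}}\le4\,|T_j(z)-r_j|\,\mathbf 1_{\{z>j\}} .$$

Since $r_j$ is the mean of $T_j$, and $T_j$ is $1$-Lipschitz,

$$\langle(T_j-r_j)^2\rangle\le\langle(T_j-T_j(\varrho))^2\rangle\le\langle(z-\varrho)^2\rangle .$$

So the $L^1$ norm of the last term of (4.14) is at most

$$C\Big(\int_Q\langle(z-\varrho)^2\rangle\Big)^{1/2}\Big(\int_Q\langle\mathcal D^2\,\mathbf 1_{\{z>j\}}\rangle\Big)^{1/2}.$$

This tends to zero as $j\to\infty$, by (4.11) and (4.12). The other terms of (4.14) converge by dominated convergence. This proves (4.13).

### 4.5. Identification of the density of each fluid

For $j\ge2$ put

$$c_j(z)=\min\{\max\{z,1/j\},\,j\},\qquad b_j(z)=-\frac1j+\int_0^z\log(jc_j(y))\,dy .$$

Then $b_j\in\mathcal B$ is convex and $b_j^\sharp=c_j$.

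Subtract (4.13) from (4.10), with $b=b_j$, and integrate over $\mathbb R^3$. The initial values cancel. By Jensen's inequality, for a.e. $t$,

$$0\le\int_\Omega\big(\langle b_j\rangle-\alpha\,b_j(\varrho)\big)(t)=-\int_0^t\!\!\int_\Omega\big\langle(c_j(z)-c_j(\varrho))\,\mathcal D\big\rangle .$$

We have $|c_j(z)-c_j(\varrho)|\le|z-\varrho|$. By (4.11) and (4.12), we may let $j\to\infty$ by dominated convergence. Since $\langle z-\varrho\rangle=0$, the result is

$$0\ge\int_Q\big\langle(z-\varrho)\,\mathcal D\big\rangle=\frac1\nu\int_Q\big\langle(z-\varrho)\,(p^\delta(z)-p^\delta(\varrho))\big\rangle .$$

The pressure is strictly increasing. Hence $\mathfrak m$ is the point mass of weight $\alpha$ at $\varrho$, a.e. in $Q$.

### 4.6. The equations and the energy inequality

We now know that $\langle b\rangle_i=\alpha_ib(\varrho_i)$. Consequently $\overline P=\sum_i\alpha_ip_i^\delta(\varrho_i)=P$, and $\mathcal D_i(t,x,\varrho_i)=D_i$. So (4.10) is (1.4), and (1.5) holds by Section 4.2.

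Write (1.6) for the $n$-th solution, with the dissipation in the form (1.7). Multiply by a nonnegative function in $C_c(0,T)$ and integrate in time. Every term on the left is lower semicontinuous:

- the kinetic energy and the term with $\operatorname{curl}u$, by convexity;
- the potential energy, by truncating $H_i^\delta$;
- the term $\sum_i\alpha_iD_i^2$, by (4.11).

This gives (1.6) for the limit, and with it the integrability required in Definition 1.1. Theorem 3.2 is proved. ∎

## 5. Limit as $\delta\to0$: proof of Theorem 1.2

### 5.1. Mixing the fluids at fixed $\delta>0$

Suppose first that $\varrho_{i,0}$ and $u_0$ are bounded. Cut $\Omega$ into cells of diameter at most $1/n$. Divide each cell into $N$ measurable parts whose volumes are the integrals of the $\alpha_{i,0}$ over that cell. The resulting indicator functions satisfy $\chi_i^n\rightharpoonup^*\alpha_{i,0}$ in $L^\infty(\Omega)$.

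Proposition 3.1 provides $\delta$-solutions with data $(\chi_i^n,\ \varrho_{i,0}+1/n,\ u_0)$. These data converge as required in Theorem 3.2. Condition (3.1) holds with $\gamma=\Gamma$, because $P^n\ge\delta(\rho^n)^\Gamma$. Hence there is a $\delta$-solution with data $(\alpha_{i,0},\varrho_{i,0},u_0)$.

For general data satisfying **H2**, put

$$\Omega_n=\{x:\ \max_i\varrho_{i,0}\le n,\ |u_0|\le n\},\qquad \delta_n=n^{-\Gamma-1}.$$

Let $(\alpha_i^n,\varrho_i^n,u^n)$ be a $\delta_n$-solution with data $(\alpha_{i,0},\ \varrho_{i,0}\mathbf 1_{\Omega_n},\ u_0\mathbf 1_{\Omega_n})$. The artificial part of the initial energy is $O(1/n)$. By dominated convergence, these data converge as required in Theorem 3.2, with $\delta=0$. It remains to verify (3.1).

### 5.2. Proof of Case I

Let $\gamma=\min_i\gamma_i>9/8$. By Jensen's inequality,

$$(\rho^n)^\gamma\le\sum_i\alpha_i^n(\varrho_i^n)^\gamma\le1+CP^n .$$

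So Theorem 3.2 applies and yields the required solution.

### 5.3. Proof of Case II

Consider $y=C_*\alpha_1^n\varrho_1^n-\rho^n$. It solves the continuity equation with a nonnegative initial value. It belongs to $L^2(Q)$, because $\delta_n>0$.

By Lemma 2.1(b), the negative part of $y$ solves the continuity equation with initial value zero. Hence $y\ge0$, and

$$(\rho^n)^{\gamma_1}\le C(\alpha_1^n\varrho_1^n)^{\gamma_1}\le C\alpha_1^n(\varrho_1^n)^{\gamma_1}\le CP^n .$$

So Theorem 3.2 applies with $\gamma=\gamma_1$. This completes the proof of Theorem 1.2. ∎

## 6. Appendix

### 6.1. Proof of Lemma 2.2

We use Serre's inequality [S1, S2]. If $\mathbb A$ is an integrable, compactly supported field of symmetric positive semidefinite matrices on $\mathbb R^3$, then

$$\int(\det\mathbb A)^{1/2}\le C\|\operatorname{div}\mathbb A\|_{L^1}^{3/2}.\tag{6.1}$$

Replacing $P$ by $1+P$, we may assume that $\rho^\gamma\le CP$. Of the stress $\mathbb S$ we use only that it is symmetric and bounded in $L^2$.

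**Step 1: choice of a moving frame.** For $|v|\le1$ put

$$\Sigma_v(x)=\int(\phi\,\mathbb S)(t,x+tv)\,dt .$$

Then $\|\Sigma_v\|_{L^2}\le C$. In terms of the space-time Fourier transform, $\widehat{\Sigma_v}(\xi)=\widehat{\phi\mathbb S}(-v\cdot\xi,\xi)$.

The image of Lebesgue measure on the unit ball under $v\mapsto v\cdot\xi$ has density at most $\pi/|\xi|$. Hence

$$\int_{|v|\le1}\|\Sigma_v\|_{H^{1/2}}^2\,dv\le C .$$

This is the gain of half a derivative in velocity averaging [GLPS]. Plotnikov and Weigant [PW] used the Radon transform for a related purpose.

Choose $v$ such that both $\Sigma_v$ and $\Sigma_{-v}$ have $H^{1/2}$ norm at most $C$. Since $2m=\rho(u-v)+\rho(u+v)$, it suffices to estimate $\phi\rho(u-v)$; the other term is treated in the same way.

The continuity and momentum equations are invariant under the Galilean change $x\mapsto x+tv$, $u\mapsto u-v$. The bounds which we use are preserved up to constants. So we may assume that $v=0$.

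Write $[F](x)=\int F(t,x)\,dt$, and put $\mathbb B=\phi(\rho u\otimes u+P\,\mathbb I)$ and $\Sigma=[\phi\,\mathbb S]$. Integrating (2.2) in time gives

$$\operatorname{div}([\mathbb B]-\Sigma)=[k],\qquad \|\Sigma\|_{H^{1/2}}+\|[k]\|_{L^1}\le C.\tag{6.2}$$

**Step 2: the determinant estimate.** Let $\omega\in C_c^\infty(\mathbb R^3)$ be a nonnegative mollifier, and let $\omega_r$ be its rescaling to length $r=2^{-J}$, $J\ge0$. Write $\omega_r*\Sigma=\sum_{j=0}^JG_j$, where

$$G_0=\omega*\Sigma,\qquad G_j=(\omega_{2^{-j}}-\omega_{2^{1-j}})*\Sigma\quad(j\ge1).$$

By (6.2), $\|G_j\|_{L^2}\le C2^{-j/2}$ and $\|\nabla G_j\|_{L^2}\le C2^{j/2}$. Therefore

$$\|\nabla(|G_j|-1)_+\|_{L^1}\le\int|G_j|\,|\nabla G_j|\le C .$$

All $G_j$ are supported in a fixed ball. Let $\chi\ge0$ be a smooth cutoff equal to $1$ on that ball, and put

$$q=(J+1)\chi+\sum_{j=0}^J(|G_j|-1)_+ .$$

Then $q\ge|\omega_r*\Sigma|$ and $\|\nabla q\|_{L^1}\le C(J+1)$. Thus the matrix field

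$$\mathbb A=\omega_r*([\mathbb B]-\Sigma)+q\,\mathbb I$$

satisfies $\mathbb A\ge\omega_r*[\mathbb B]\ge0$ and $\|\operatorname{div}\mathbb A\|_{L^1}\le C(J+1)$.

Put $e=\omega_r*\operatorname{tr}\mathbb B$ and $p=\omega_r*(\phi P)$, with convolution in $x$. Every eigenvalue of $\omega_r*[\mathbb B]$ is at least $[p]$, and the largest is at least $[e]/3$. So (6.1) gives

$$\int[e]^{1/2}[p]\,dx+\int[p]^{3/2}\,dx\le C(J+1)^{3/2}.\tag{6.3}$$

**Step 3: pointwise bounds for the momentum.** Let $\eta=\omega^2/\int\omega^2$, so that $\eta+|\nabla\eta|\le C\omega$. Put $M=|\eta_r*(\phi m)|$. By the Cauchy–Schwarz and Jensen inequalities, and by (2.1),

$$M^2\le Cp^{1/\gamma}e,\qquad e\le Cr^{-3}.\tag{6.4}$$

Convolve (2.2) with $\eta_r$ and integrate in time. Since $|\mathbb B|\le\operatorname{tr}\mathbb B$, this gives

$$\operatorname*{ess\,sup}_tM\le Cr^{-1}([e]+h),\qquad h=\omega_r*\big[\,|\phi\,\mathbb S|+r|k|\,\big].\tag{6.5}$$

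We have $\|h\|_{L^{3/2}}\le C$, because $\|\omega_r\|_{L^{3/2}}=Cr^{-1}$. By (6.3) and Hölder's inequality,

$$\int([e]+h)^{1/2}[p]\,dx\le C(J+1)^{3/2}.\tag{6.6}$$

**Step 4: conclusion.** Let $\theta=4/(4\gamma+1)\in(0,1)$. Then $2=\frac\theta2+2\gamma\theta$ and $\gamma\theta=(1-\theta)+\frac{3\theta}4$. By (6.4) and (6.5),

$$M^2\le CM^{\theta/2}p^\theta e^{\gamma\theta}\le Cr^{-11\theta/4}\,([e]+h)^{\theta/2}\,p^\theta e^{1-\theta}.$$

Apply Hölder's inequality, first in $t$ and then in $x$. Using (6.6) and $\int[e]\,dx\le C$, we obtain

$$\iint M^2\le Cr^{-11\theta/4}\Big(\int([e]+h)^{1/2}[p]\Big)^\theta\Big(\int[e]\Big)^{1-\theta}\le C(J+1)^{3/2}\,2^{11J/(4\gamma+1)} .$$

Finally, $|\widehat\eta|\ge\frac12$ near the origin, so

$$\|\phi m\|^2_{L^2_tH^{-\sigma}_x}\le C\sum_{J\ge0}2^{-2\sigma J}\,\|\eta_{2^{-J}}*(\phi m)\|_{L^2}^2 .$$

The series converges when $2\sigma>11/(4\gamma+1)$. ∎

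### 6.2. Proof of Lemma 2.3

Calderón's commutator estimate [C, CM] states that

$$\|\nabla(u_l\mathcal R_{jl}f-\mathcal R_{jl}(u_lf))\|_{L^s(\mathbb R^3)}\le C\|\nabla u\|_{L^2}\|f\|_{L^\ell}.$$

The commutator itself is bounded in $L^{3s/(3-s)}$ by $C\|u\|_{L^6}\|f\|_{L^\ell}$. The Calderón–Zygmund and Sobolev inequalities control $w$ and $\nabla\Delta^{-1}g$. Since $W^{1,s}(\Omega)\subset H^\sigma(\Omega)$, this proves (2.4).

Let $f_\varepsilon$ be a mollification of $f$ in $x$, and put $g_\varepsilon=\partial_tf_\varepsilon+\operatorname{div}(f_\varepsilon u)$. As $f$ is bounded, the Friedrichs lemma gives $g_\varepsilon\to g$ in $L^2$.

Let $w_\varepsilon$ and $V_\varepsilon$ be built from $f_\varepsilon$ and $g_\varepsilon$. Then $w_\varepsilon\in W^{1,2}(0,T;C^2(\overline\Omega))$ and $V_\varepsilon=\partial_tw_\varepsilon+u\cdot\nabla w_\varepsilon$. So $\phi w_\varepsilon$ is an admissible test function in the momentum equation, and (2.3) applies to $V_\varepsilon$. We get

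$$(\phi m\,|\,V_\varepsilon)+\int_Q\phi Pf_\varepsilon-\int_Q\phi\,\mathbb S:\nabla w_\varepsilon+\int_Qk\cdot w_\varepsilon=0 .$$

The matrix $\nabla w_\varepsilon$ is symmetric, and $\Delta w_\varepsilon=\nabla f_\varepsilon$. Integrating by parts twice gives

$$\int_Q\phi\,\mathbb S:\nabla w_\varepsilon=\nu\int_Q\phi f_\varepsilon\operatorname{div}u+2\mu\int_Q\big(f_\varepsilon u-(\nabla w_\varepsilon)u\big)\cdot\nabla\phi .$$

This is (2.5) for $f_\varepsilon$.

As $\varepsilon\to0$, we have $f_\varepsilon\to f$ boundedly a.e., $w_\varepsilon\to w$ uniformly, and $\nabla w_\varepsilon\to\nabla w$ in $L^2$. The estimates above, applied at each time, and dominated convergence give $V_\varepsilon\to V$ in $L^2(0,T;H^\sigma(\Omega))$. This proves (2.5). ∎
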